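\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\par\noindent{\it Subproof}.\ }{\hfill$\lozenge$\par\medskip}
\newcommand{\eps}{\varepsilon}

\title{Unavoidable forests and star-factors in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph of order $n$ is {\it unavoidable} if all tournaments of order $n$ contain it. Let $f(m)$ be the least order that forces a tournament to split into out-stars of order $m$. In 1998, Chen, Lu and West placed $f(m)$ between about $m\log_2 m$ and $4m^2$. We first show that
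$$f(m)=m\log_2 m+(1+o(1))\frac{m\log_2 m}{\log_2\log_2 m},$$
and that the order forcing a spanning $m$-ary tree has the same expansion. We then show that stars are asymptotically the worst case: an oriented forest of order $n$ is unavoidable whenever its components have order at most $(1-o(1))\,n/\log_2 n$. The constant $1$ is best possible.
\end{abstract}

\section{Introduction}

Orienting each edge of a complete graph produces a {\bf tournament}. We call a digraph {\bf $n$-unavoidable} when it is a subdigraph of all tournaments on $n$ vertices, and {\bf unavoidable} when this holds with $n$ equal to its own order. All logarithms are in base $2$.

The oldest unavoidable digraphs are the directed paths (R\'edei~\cite{Red}). Havet and Thomass\'e~\cite{HTpaths} showed that all oriented paths but three are unavoidable. Saks and S\'os~\cite{SS} began the study of unavoidable rooted trees (see~\cite{AL} for recent progress), and Mycroft and Naia~\cite{MN} proved that almost all labelled oriented trees are unavoidable.

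Some trees need spare vertices. The {\bf out-star} $S_m$, made of a {\bf centre} dominating $m-1$ leaves, is only forced in tournaments of order $2m-2$. Sumner conjectured that no oriented tree of order $m$ needs more. El Sahili~\cite{ElS} obtained $3m-3$, and K\"uhn, Mycroft and Osthus~\cite{KMO} proved the conjecture for large $m$. Dross and Havet~\cite{DH} showed that an arborescence with $k$ leaves needs at most $k-1$ spare vertices. Benford and Montgomery~\cite{BM} then proved that $O(k)$ spare vertices are enough for any oriented tree with $k$ leaves.

The need for spare vertices disappears if one asks for many copies of the tree. An {\bf $H$-factor} of a tournament is a set of disjoint copies of $H$ covering all its vertices. Erd\H{o}s (see~\cite{Moon}) proved that, for acyclic $H$, every large enough tournament whose order is a multiple of $|H|$ has an $H$-factor. Chen, Lu and West~\cite{CLW} studied the least positive multiple $f(m)$ of $m$ such that all tournaments of order $f(m)$ have an $S_m$-factor. All larger multiples then have the same property, as one sees by deleting stars. They proved
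$$(1-o(1))\,m\log m\le f(m)\le (4+o(1))\,m^2 .$$
To our knowledge, neither bound has been improved since.

\begin{problem}\label{pb}
What is the order of growth of $f(m)$?
\end{problem}

There is a connected version of this problem. An {\bf $m$-ary tree} is an out-arborescence in which every node that has sons has exactly $m$ of them, apart from at most one node which has fewer. Lu, Wang, Chang, Lin and Wong~\cite{LWCLW} proved that there is a least integer $h(m)$ such that all tournaments of order at least $h(m)$ have a spanning $m$-ary tree. Ai, Lei, Shi, Yao and Zhang~\cite{ALSYZ} showed that $h(m)=\Omega(m\log m)$. We know of no matching upper bound in the literature.

\subsection{Our results}

In Section~\ref{sec:stars}, we solve Problem~\ref{pb} and its connected version, including the second-order term.

\begin{theorem}\label{thm:stars}
Both $f(m)$ and $h(m)$ are equal to
$\displaystyle m\log m+(1+o(1))\frac{m\log m}{\log\log m}$.
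\end{theorem}

Section~\ref{sec:forests} contains our main result. It allows arbitrary trees, arbitrarily oriented, and they need not be isomorphic to one another.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and let $n$ be large enough. Every oriented forest of order $n$ whose components have order at most $(1-\eps)\,n/\log n$ is unavoidable.
\end{theorem}

The factor $1-\eps$ cannot be replaced by $1+\eps$. Indeed, by a theorem of Erd\H{o}s~\cite{Erd}, some tournaments of order $n$ have no dominating set of size $(1-o(1))\log n$. They cannot be spanned by that number of out-stars of nearly equal orders. Theorem~\ref{thm:main} also gives an asymptotically tight analogue of Sumner's conjecture for factors.

\begin{corollary}\label{cor}
Let $\eps>0$, let $m$ be large enough, and let $T$ be an oriented tree of order $m$. Every tournament whose order is a multiple of $m$ and is at least $(1+\eps)\,m\log m$ has a $T$-factor.
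\end{corollary}

Dross and Havet~\cite{DH}, whose theorem we use in Lemma~\ref{lem:fast}, embed an arborescence greedily along a local median order, and charge each skipped vertex to a leaf. Thus the waste is bounded by the number of leaves. In a forest this waste can be recovered. We keep for the end the components with the fewest leaves. The other components then have enough leaves to be moved onto the vertices that the last ones skip. The vertices onto which no leaf can be moved have to be covered beforehand, and the logarithm comes from this step.

This is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Completing a spanning tree with leaves, or by exchanging the images of nodes, is a known device, see~\cite{KM,MN}. The proof in~\cite{CLW} starts, like ours for stars, from a vertex of large out-degree. We also use dependent random choice~\cite{FS} once.

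\section{Definitions and preliminaries}

Throughout, $G$ is a tournament and $G\langle X\rangle$ is the subtournament induced by $X$. A vertex {\bf dominates} its out-neighbours. A set $D$ is {\bf dominating} if every vertex outside $D$ has an in-neighbour in $D$.

As in~\cite{DH}, the vertices of forests are called {\bf nodes}, and an embedding {\bf hits} the vertices of its image. A {\bf source} is a node of in-degree $0$. An {\bf out-leaf} is a node of in-degree $1$ and out-degree $0$, and its in-neighbour is its {\bf father}. In-leaves are defined dually. An {\bf in-arborescence} (resp.\ {\bf out-arborescence}) is a rooted tree whose arcs all point towards (resp.\ away from) the root.

The {\bf ancestors} of a node $v$ of an oriented tree $T$ are the nodes from which there is a directed path to $v$, including $v$ itself. They induce an in-arborescence with root $v$. We write $\alpha(T)$ for the largest number of ancestors of a node of $T$. A set of nodes is {\bf initial} if no arc enters it.

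\medskip

An ordering $(v_1,\dots,v_p)$ of a tournament is a {\bf local median order} if, whenever $i<j$, the vertex $v_i$ dominates at least half of $v_{i+1},\dots,v_j$ and $v_j$ is dominated by at least half of $v_i,\dots,v_{j-1}$. Any ordering that maximises the number of forward arcs is one~\cite{HTmedian}. In particular, $v_i$ has out-degree at least $(p-i)/2$. Applying this to the vertices of small out-degree shows that, for each integer $d\ge1$,
\begin{equation}\label{eq:deg}
\text{a tournament has at most $2d-1$ vertices of out-degree less than $d$.}
\end{equation}

\begin{lemma}\label{lem:two}
Let $X$ and $W$ be disjoint non-empty sets of vertices. At least $\lfloor\min(|X|,|W|)/6\rfloor$ vertices of $X\cup W$ dominate both at least $|X|/12$ vertices of $X$ and at least $|W|/12$ vertices of $W$.
\end{lemma}
\begin{proof}
By symmetry, assume that at least half of the arcs between $X$ and $W$ leave $X$. Let $X'$ be the set of vertices of $X$ that dominate at least $|W|/4$ vertices of $W$. Counting arcs gives $|X'|\ge|X|/3$. Each of the first $\lfloor|X'|/2\rfloor$ vertices of a local median order of $G\langle X'\rangle$ dominates at least $|X'|/4\ge|X|/12$ vertices of $X$.
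\end{proof}

We shall use the following published results. The first is the outcome of the greedy procedure mentioned in the introduction.

\begin{theorem}[Dross and Havet~\cite{DH}]\label{thm:DH}
An in-arborescence with $p$ nodes and $s$ sources is $(p+s-1)$-unavoidable.
\end{theorem}

\begin{theorem}\label{thm:known}
There are positive integers $c_0$ and $c_1$ such that every oriented tree with $p$ nodes and $k$ leaves is
\begin{itemize}
\item[\rm(a)] $3p$-unavoidable {\rm(El Sahili~\cite{ElS})};
\item[\rm(b)] $(2p+c_0)$-unavoidable {\rm(K\"uhn, Mycroft and Osthus~\cite{KMO})};
\item[\rm(c)] $(p+c_1k)$-unavoidable {\rm(Benford and Montgomery~\cite{BM})}.
\end{itemize}
\end{theorem}

Here (b) follows from~\cite{KMO} for large $p$ and from (a) for small $p$. Statement (a) extends to forests, since arcs may be added to them.

\begin{lemma}\label{lem:extend}
Let $T$ be an oriented tree of order at most $m$, let $\phi$ embed a non-empty subtree $T'$ of $T$ in $G$, and let $W\subseteq V(G)$. Suppose that $\phi(u)$ has at least $3m$ out-neighbours (resp.\ in-neighbours) in $W$ whenever the node $u$ of $T'$ has an out-neighbour (resp.\ in-neighbour) outside $T'$. Then $\phi$ extends to $T$, with all new images in $W$.
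\end{lemma}
\begin{proof}
Each component $B$ of $T-T'$ is joined to $T'$ by a single arc. Treat these components in turn. When we reach $B$, at least $3m-(m-|B|)\ge3|B|$ vertices of the relevant neighbourhood are not yet hit. Embed $B$ among them by Theorem~\ref{thm:known}(a).
\end{proof}

Fix a positive integer $q$. An {\bf absorber} is a triple $(A,S,W)$, where $A$ is an oriented forest and $S,W$ are disjoint sets of vertices of $G$, such that $|S|=|A|-q$ and $G\langle S\cup Q\rangle$ contains $A$ for every $q$-subset $Q$ of $W$. The vertices outside $S\cup W$ are {\bf exceptional}, and we always denote their set by $X$.

Given an embedding of the father of an out-leaf $\lambda$, we say that a vertex {\bf can take} $\lambda$ if it is dominated by the image of that father. The next lemma shows how leaves enlarge an absorber.

\begin{lemma}\label{lem:grow}
Let $(A,S,W)$ be an absorber. Let $\phi$ embed a further forest $A'$ in $G-S$, and let $\Lambda$ be a set of out-leaves of $A'$ with $\phi(\Lambda)\subseteq W$. Let $Y$ be the set of exceptional vertices that can take at least $q$ leaves of $\Lambda$. Then
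$\bigl(A+A',\ S\cup\phi(A'),\ (W\cup Y)\setminus\phi(A')\bigr)$
is an absorber.
\end{lemma}
\begin{proof}
Let $Q$ be a $q$-subset of $(W\cup Y)\setminus\phi(A')$. For the vertices $v$ of $Q\cap Y$, choose distinct leaves $\lambda_v\in\Lambda$ such that $v$ can take $\lambda_v$, and move $\lambda_v$ to $v$. The vertices that are vacated form, together with $Q\cap W$, a $q$-subset $Q'$ of $W$. Embed $A$ in $G\langle S\cup Q'\rangle$.
\end{proof}

We refer to this operation as {\bf adding} $A'$ to the absorber, and we keep the letters $A,S,W,X$ for the updated objects. Unless a set $\Lambda$ is specified, we take $\Lambda=\emptyset$. In that case the vertices hit by $A'$ are simply removed from $W$ and $X$.

\section{Unavoidability of star forests}\label{sec:stars}

In this section we prove Theorem~\ref{thm:stars}. We write $\ell=\log m$, and asymptotic notation refers to $m\to\infty$.

\subsection{The upper bound for star-factors}

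\begin{lemma}\label{lem:upper}
Let $\eps>0$, let $m$ be large enough, and let $t=\lceil\ell+(1+\eps)\ell/\log\ell\rceil$. Every tournament $G$ of order $n=tm$ has an $S_m$-factor.
\end{lemma}
\begin{proof}
Set $q=m-1$ and $K=\lfloor\ell/(\log\ell)^2\rfloor$. Let $v_1$ be the first vertex of a local median order of $G$. Then $(S_m,\{v_1\},N^+(v_1))$ is an absorber with $|W|\ge(n-1)/2$. We add stars to it in three phases.

\medskip
\noindent\underline{Phase 1}: While $|X|\ge m$, take a vertex $c$ given by Lemma~\ref{lem:two}. Add a star with centre $c$ and with all its leaves in $W$, letting $\Lambda$ be the set of these leaves. Every out-neighbour of $c$ can take all $q$ of them, so $|X|$ is multiplied by at most $11/12$. As $n=O(m\ell)$, this phase uses $O(\log\ell)$ stars. In particular $|W|\ge n/3$ throughout it, so $c$ does have $m-1$ out-neighbours in $W$.

\medskip
From now on $|X|<m$, and $W$ only shrinks. Let $Y$ be the set of vertices of $X$ that currently have at least $m$ out-neighbours in $W$.

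\medskip
\noindent\underline{Phase 2}: While $Y\ne\emptyset$, let $c$ be the first vertex of a local median order of $G\langle Y\rangle$. Add a star with centre $c$ that contains all out-neighbours of $c$ in $Y$ and has its other leaves in $W$. This at least halves $|Y|+1$, so the phase uses at most $\ell$ stars.

\medskip
\noindent\underline{Phase 3}: Suppose that $X\neq\emptyset$ and $|W|\ge(K+2)m$. There are fewer than $m|X|$ arcs from $X$ to $W$. By~\eqref{eq:deg}, at least $Km$ vertices of $W$ have $m$ or more out-neighbours in $W$. So one of these, say $c$, has fewer than $|X|/K$ in-neighbours in $X$. Add a star with centre $c$ that contains all out-neighbours of $c$ in $X$ and has its other leaves in $W$. Repeat while the two conditions hold. This phase uses at most $\lceil\ell/\log K\rceil=(1+o(1))\ell/\log\ell$ stars.

\medskip
The three phases use at most $\ell+(1+o(1))\ell/\log\ell$ stars. Hence at the end $|W|\ge(\eps-o(1))\,m\ell/\log\ell\ge(K+2)m$, and so Phase 3 stopped because $X=\emptyset$. Now $|W|\equiv m-1\pmod m$. As long as $|W|\ge2m-1$, some vertex has $m-1$ out-neighbours in $W$, and we add one more star. We end with $|W|=q$, and then $G=G\langle S\cup W\rangle$ contains $A$.
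\end{proof}

\subsection{The upper bound for $m$-ary trees}

\begin{lemma}\label{lem:ary}
If $m$ is large enough, then every tournament $G$ of order $n\ge \max(f(m),10m)+2m$ has a spanning $m$-ary tree.
\end{lemma}
\begin{proof}
We use an insertion step in the style of R\'edei's theorem.

\begin{claim}\label{cl:insert}
Let $R$ be an $m$-ary tree in $G$. Let $Z$ be a copy of $S_m$ disjoint from $R$, whose centre $c$ has an out-neighbour in $R$. Then some $m$-ary tree spans $V(R)\cup V(Z)$.
\end{claim}
\begin{subproof}
Let $w$ be an out-neighbour of $c$ in $R$ that is closest to the root. If $w$ is the root, add the arc $cw$. Otherwise the in-neighbour $u$ of $w$ in $R$ dominates $c$, and we replace $uw$ by $uc$ and $cw$. In both cases $c$ has $m$ sons, and every other node keeps its number of sons.
\end{subproof}

Let $N=\max(f(m),10m)+2m$. If $n\ge N+m$, delete a copy of $S_m$ whose centre has out-degree at least $m$, apply induction, and use Claim~\ref{cl:insert}. So we may assume that $n<N+m$. Then $n=O(m\ell)$ by Lemma~\ref{lem:upper}.

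Let $v$ have out-degree at least $(n-1)/2$. There is a set $D\subseteq N^+(v)$ of size at most $\log n+1\le m-1$ such that every vertex of $N^+(v)\setminus D$ has an out-neighbour in $D$. To get it, repeatedly select the last vertex of a local median order of what remains of $N^+(v)$, and discard it together with its in-neighbours. Let $u\in N^+(v)$ have out-degree at least $2m$.

Build an $m$-ary tree $R$ with root $v$ as follows. Give $v$ exactly $m$ sons, including $u$ and all of $D$. Give $u$ a number of sons between $0$ and $m-1$, chosen so that $|R|\equiv n\pmod m$. Since $|R|\le2m$, the tournament $G-R$ has an $S_m$-factor. Every centre of this factor has an out-neighbour in $D\cup\{v\}$. So the stars can be inserted one by one with Claim~\ref{cl:insert}.
\end{proof}

\subsection{The lower bound}

The bound $m\log m$ comes from a part of the tournament that is hard to dominate. To gain the second term we add another such part, whose vertices have too few out-neighbours to be centres.

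\begin{lemma}\label{lem:lower}
For $m\le n\le2\ell m$, there is a tournament of order $n$ with the following property. Every dominating set that contains at most one vertex of out-degree less than $m-1$ has size at least $\ell+(1-o(1))\ell/\log\ell$.
\end{lemma}
\begin{proof}
Set $p=1/(8\ell)$. Partition $n$ vertices into $V_1,V_2,V_3$ with $|V_1|=|V_2|=\lfloor m/4\rfloor$. Direct all edges between $V_1$ and $V_3$ towards $V_3$, and orient the other edges independently at random as follows.
\begin{itemize}
\item An edge inside a part gets each direction with probability $1/2$.
\item An edge between $V_1$ and $V_2$ is directed towards $V_2$ with probability $p$.
\item An edge between $V_2$ and $V_3$ is directed towards $V_3$ with probability $p$.
\end{itemize}
Since $np\le m/4$, Chernoff's bound shows that with probability $1-o(1)$ all vertices of $V_2$ have out-degree at most $m/2+m/3<m-1$.

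Fix a set $D$ with $|D|\le2\ell$ and $|D\cap V_2|\le1$. Put $i=|D\cap V_1|$ and $j=|D\cap V_3|$. Each vertex of $V_1\setminus D$ has no in-neighbour in $D$ with probability at least $p2^{-i}$. For a vertex of $V_2\setminus D$, this probability is at least $\frac12(1-p)^ip^j\ge p^j/4$. These events are independent. So if $p2^{-i}\ge\ell^3/m$ or $p^j/4\ge\ell^3/m$, then $D$ is dominating with probability at most $e^{-\ell^3/5}$.

There are at most $(n+1)^{2\ell}\le e^{2\ell^2}$ choices for $D$. Hence, with probability $1-o(1)$, every such set that is dominating satisfies
$$i\ge\ell-4\log\ell-3\qquad\text{and}\qquad j\ge\frac{\ell-3\log\ell-2}{\log(8\ell)}.$$
Adding these two inequalities gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
The upper bounds are Lemmas~\ref{lem:upper} and~\ref{lem:ary}. For the lower bounds, fix $0<\eps<1$, let $t=\lfloor\ell+(1-\eps)\ell/\log\ell\rfloor$, and take the tournament of order $tm$ given by Lemma~\ref{lem:lower}. Consider the centres of an $S_m$-factor, or the nodes having sons in a spanning $m$-ary tree. They would form a dominating set of size at most $t$ with at most one vertex of out-degree less than $m-1$. This is impossible for large $m$, so $f(m)>tm$ and $h(m)>tm$.
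\end{proof}

\section{Unavoidability of forests with small components}\label{sec:forests}

The proof of Theorem~\ref{thm:main} follows the plan of Lemma~\ref{lem:upper}, but two new difficulties arise. First, the leaves may have many different fathers, with no common out-neighbour, so the initial absorber is no longer trivial. Second, a general tree need not be able to cover half of the exceptional vertices.

\subsection{Toolbox}

\begin{lemma}\label{lem:base}
Let $A$ be an oriented forest with a set $\Lambda$ of $L\ge2^{23}q$ out-leaves, and let $G$ have order $n\ge2^{12}|A|$. Then there is an absorber $(A,S,W)$ with $|W|\ge n/20$.
\end{lemma}
\begin{proof}
Embed $A-\Lambda$ in the first $3|A|$ vertices of a local median order of $G$, using Theorem~\ref{thm:known}(a). For $\lambda\in\Lambda$, let $N(\lambda)$ be the set of vertices that are not hit and can take $\lambda$. Then $|N(\lambda)|\ge(n-3|A|)/2-|A|\ge n/4$. Put $\eta=2^{-11}$, and call two leaves $\lambda,\mu$ {\bf distant} if $|N(\lambda)\cap N(\mu)|<\eta n$.

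\begin{claim}
There is a set $\Lambda_1\subseteq\Lambda$ of size $L_1\ge L/6$ that contains at most $L_1^2/64$ ordered pairs of distant leaves.
\end{claim}
\begin{subproof}
Pick a vertex $w$ of $G$ uniformly at random. Let $\Lambda_1=\{\lambda\mid w\in N(\lambda)\}$, and let $b$ be the number of ordered pairs of distant leaves in $\Lambda_1$. Then $\mathbb E[L_1^2]\ge L^2/16$ and $\mathbb E[b]\le\eta L^2$. So $L_1^2-64b\ge L^2/32$ for some $w$.
\end{subproof}

Note that $L_1\ge2^{20}q$. At least half of the leaves of $\Lambda_1$ are distant from at most $L_1/32$ leaves of $\Lambda_1$. Choose $q$ such leaves $\mu_1,\dots,\mu_q$. Let $W_1$ be the set of vertices that lie in $N(\lambda)$ for at least $L_1/8$ leaves $\lambda\in\Lambda_1$. Double counting gives $|W_1|\ge n/8$.

Embed the leaves $\lambda$ of $\Lambda\setminus\{\mu_1,\dots,\mu_q\}$ one after the other, choosing the image $\phi(\lambda)$ uniformly at random among the vertices of $N(\lambda)$ not yet hit. Call such a leaf a {\bf link} for the pair $(w,\mu_i)$ if $w\in N(\lambda)$ and $\phi(\lambda)\in N(\mu_i)$.

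Fix $w\in W_1$ and $i$. At least $L_1/8-L_1/32-q\ge L_1/16$ of the randomly embedded leaves $\lambda$ satisfy $w\in N(\lambda)$ and are not distant from $\mu_i$. Whatever the earlier choices, each of them becomes a link with probability at least $(\eta n-L)/n\ge\eta/2$. So the number of links stochastically dominates a binomial variable of mean at least $\eta L_1/32\ge16q$. By Chernoff's bound, it is less than $q$ with probability at most $e^{-2q}$.

Since $qe^{-2q}<1/2$, there is an outcome in which at least half of the vertices $w\in W_1$ have at least $q$ links for each of the pairs $(w,\mu_1),\dots,(w,\mu_q)$. Let $S$ be the set of hit vertices, and let $W$ consist of those vertices $w$ that are not in $S$. Then $|S|=|A|-q$ and $|W|\ge n/16-L\ge n/20$.

Finally, let $w_1,\dots,w_q$ be distinct vertices of $W$. Choose distinct leaves $\lambda_1,\dots,\lambda_q$ such that $\lambda_i$ is a link for $(w_i,\mu_i)$. Map $\mu_i$ to $\phi(\lambda_i)$ and move $\lambda_i$ to $w_i$. This embeds $A$ in $G\langle S\cup\{w_1,\dots,w_q\}\rangle$.
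\end{proof}

Let $m$ be an integer and let $W$ be a set of at least $6m$ vertices. A vertex outside $W$ is {\bf low} if it has fewer than $3m$ out-neighbours in $W$, {\bf high} if it has fewer than $3m$ in-neighbours in $W$, and {\bf central} otherwise. No vertex is both low and high. If vertices are removed from $W$, then low vertices remain low and high vertices remain high.

\begin{lemma}\label{lem:half}
Let $T$ be an oriented tree with $m/2<|T|\le m$. Let $Y$ be a set of $y$ vertices outside $W$, none of them low, with $1\le y\le m$.
\begin{itemize}
\item[\rm(i)] Some embedding of $T$ in $G\langle W\cup Y\rangle$ hits at least $y/2-c_0-\alpha(T)$ vertices of $Y$.
\item[\rm(ii)] If all vertices of $Y$ are central, some such embedding hits at least $\max(1,y/2-c_0)$ of them.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b=\max(1,\lfloor(y-c_0)/2\rfloor)$, so that $y/2-c_0\le b\le|T|$. By Theorem~\ref{thm:known}(b), every subtree of $T$ with at most $b$ nodes embeds in $G\langle Y\rangle$. For (ii), embed a subtree with exactly $b$ nodes there, and apply Lemma~\ref{lem:extend}.

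For (i), let $T'$ be a largest subtree that has at most $b$ nodes and whose node set is initial. It exists, because a source is such a subtree. If $T'\ne T$, then some arc $uv$ leaves $T'$. Adding the ancestors of $v$ to $T'$ gives a larger initial subtree, with at most $|T'|+\alpha(T)$ nodes. Hence $|T'|\ge b-\alpha(T)$ in all cases. Embed $T'$ in $G\langle Y\rangle$. As no arc enters $T'$ and no vertex of $Y$ is low, Lemma~\ref{lem:extend} applies.
\end{proof}

When $\alpha(T)$ is large, (i) says nothing. In that case $T$ contains a large in-arborescence, and Theorem~\ref{thm:DH} lets us cover high vertices much faster than by halving.

\begin{lemma}\label{lem:fast}
Let $r\ge1$ and suppose that $|W|\ge(3r+9)m$. Let $T$ be an oriented tree of order at most $m$. Let $B$ be the in-arborescence induced by the ancestors of one of its nodes, and let $s$ be the number of sources of $B$. Let $Y$ be a set of $y$ high vertices with $1\le y<|B|$. Then some embedding of $T$ in $G\langle W\cup Y\rangle$ misses at most
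$$y/r+\min\bigl(s,\max(y-s,0)\bigr)$$
vertices of $Y$.
\end{lemma}
\begin{proof}
Put $y'=y-\lfloor y/r\rfloor$. There are fewer than $3my$ arcs from $W$ to $Y$, so fewer than $3mr$ vertices of $W$ dominate more than $y/r$ vertices of $Y$. By~\eqref{eq:deg}, there is therefore a set $P\subseteq W$ of $3m$ vertices, each having at least $y'$ in-neighbours in $Y$ and at least $3m$ out-neighbours in $W$.

If $s>y/2$, let $D$ consist of $\min(s,y')$ sources of $B$. Otherwise, let $D$ be an initial subset of $B$ of size $\max(y'-s,0)$. In both cases $y-|D|$ is at most the bound in the statement, so it suffices to find an embedding that maps $D$ into $Y$.

The set $D$ is initial and $|D|<|B|$, so $D$ does not contain the root of $B$. Each component $D_i$ of the forest induced by $D$ is an in-arborescence, joined to $B-D$ by a single arc. This arc goes from its root to some node $u_i$. If $s_i$ denotes the number of sources of $D_i$, then $|D|+s_i-1\le y'$ in both cases.

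Embed $B-D$ in $G\langle P\rangle$ by Theorem~\ref{thm:known}(a), and then treat the $D_i$ in turn. When we reach $D_i$, the image of $u_i$ has at least $y'-(|D|-|D_i|)\ge|D_i|+s_i-1$ in-neighbours in $Y$ that are not yet hit. Embed $D_i$ among them by Theorem~\ref{thm:DH}.

We have now embedded $B$. No arc of $T$ enters $B$, and every vertex of $P\cup Y$ has at least $3m$ out-neighbours in $W$. Lemma~\ref{lem:extend} completes the embedding.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $F$ be the forest and let $G$ be a tournament of order $n$. Set
$$m=\lfloor(1-\eps)n/\log n\rfloor,\qquad\ell=\log m,\qquad r=\sqrt\ell,\qquad u=\lceil\ell/\sqrt{\log\ell}\,\rceil .$$
Then $n\ge(1+\eps)m\ell$ and $n=O(m\ell)$. Moreover $u=o(\ell)$, while $r$ and $\ell/\log r$ are both $o(u)$.

As long as two components of $F$ have order at most $m/2$, join them by an arc. We may thus assume that all components have order at most $m$, and that all but at most one are {\bf large}, meaning of order more than $m/2$. There are at least $(1+\eps)\ell-1$ large components. We distribute them into four classes.

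\begin{itemize}
\item The forest $F_0$ consists of six large components with the fewest leaves. Let $k$ be the largest number of leaves of one of them, and set $q=6c_1k$. Then $|F_0|>3m$. Adding five arcs turns $F_0$ into a tree with at most $6k$ leaves. So $F_0$ is $(|F_0|+q)$-unavoidable by Theorem~\ref{thm:known}(c).

\item Every other large component has at least $k$ leaves. After reversing all arcs of $F$ and $G$ if necessary, at least half of these components have at least $k/2$ out-leaves. We set aside $u$ such components, and split them into {\bf batches} of $M=2^{27}c_1$ components, ignoring any remainder. Each batch has a set $\Lambda$ of $L\ge Mk/2\ge2^{23}q$ out-leaves.

\item Among the remaining large components, the $2u$ with the largest values of $\alpha$ are {\bf deep}. Let $a$ be the least value of $\alpha$ on a deep component, so $2\le a\le m$.

\item The other large components are {\bf ordinary}. They satisfy $\alpha\le a$, and there are at least $(1+\eps/3)\ell$ of them.
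\end{itemize}

We construct an absorber that has no exceptional vertex and uses no component of $F_0$. This takes five phases.

\medskip
\noindent\underline{Phase 1}: Apply Lemma~\ref{lem:base} to one batch, obtaining an absorber with $|W|\ge n/20$. While $|X|\ge18Mm$, add a new batch as follows.

By Lemma~\ref{lem:two}, there are $3Mm$ vertices outside $S$ that each dominate at least $|X|/12$ vertices of $X$ and at least $|W|/12$ vertices of $W$. Embed the batch minus $\Lambda$ among them. Then embed the leaves of $\Lambda$ greedily in $W$, and apply Lemma~\ref{lem:grow}. By double counting, at least $|X|/24$ vertices of $X$ can take at least $L/24\ge q$ leaves of $\Lambda$. Each of these vertices is either hit or moved to $W$. So $|X|$ is multiplied by at most $23/24$.

This phase uses $O(\log\ell)$ batches. Each removes at most $Mm$ vertices from $W$, so $|W|\ge n/21$ throughout, which justifies the steps above.

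\medskip
From now on $|X|<18Mm$. We shall see that the five phases together use at most $\ell+o(\ell)$ components. As long as at most $(1+\eps/3)\ell$ have been used, an ordinary component is available, and
\begin{equation}\label{eq:pool}
n-|S|-18Mm\ge\eps m\ell/2 .
\end{equation}
In particular $|W|\ge\eps m\ell/2\ge(3r+9)m$. So~\eqref{eq:pool} may be assumed in what follows. In Phases 2 to 4 the set $W$ only shrinks, and the words low, high and central refer to its current value.

\medskip
\noindent\underline{Phase 2}: Let $Y$ be the set of vertices of $X$ that are not low. While $|Y|>r(a+c_0)$, add an ordinary component using Lemma~\ref{lem:half}(i).

If $|Y|>m$, apply the lemma to $m$ vertices of $Y$. It hits at least $m/2-|Y|/r\ge m/3$ of them, so this happens $O(1)$ times. If $|Y|\le m$, apply it to $Y$, which multiplies $|Y|$ by at most $1/2+1/r$. The phase therefore uses at most $\log(m/a)+o(\ell)$ components.

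\medskip
\noindent\underline{Phase 3}: While $X$ contains a central vertex, add an ordinary component using Lemma~\ref{lem:half}(ii). Apply it to the set of central vertices, or to $m$ of them if there are more.

Let $z$ be the number of central vertices. Initially $z\le r(a+c_0)$. After $O(1)$ steps we have $z\le m$, and each further step replaces $z$ by at most $\min(z-1,z/2+c_0)$. The phase therefore uses at most $\log(r(a+c_0))+O(1)=\log a+o(\ell)$ components.

\medskip
Phases 2 and 3 together use at most $\ell+o(\ell)$ components. Every vertex of $X$ is now low or high, and the number $y$ of high ones is at most $r(a+c_0)$.

\medskip
\noindent\underline{Phase 4}: In each deep component, fix a node with at least $a$ ancestors, and let $s$ be the number of sources among these ancestors. Split the deep components into two groups of size $u$ so that, for some integer $s^*$, we have $s\le s^*$ in the first group and $s\ge s^*$ in the second. We add deep components by Lemma~\ref{lem:fast} until $y=0$, using the first of the following rules that applies.
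\begin{itemize}
\item If $y\ge a$, apply the lemma to $a-1$ high vertices and a component of the first group. It hits at least $(a-1)(1/2-1/r)\ge a/8$ of them. This happens $O(r)$ times.
\item If $y>rs^*$, apply it to all high vertices and a component of the first group. This multiplies $y$ by at most $2/r$, and happens $O(\ell/\log r)$ times.
\item If $y>s^*$, do the same. This multiplies $y$ by at most $1/2+1/r$, and happens $O(\log r)$ times.
\item If $y\le s^*$, apply it to all high vertices and a component of the second group. This multiplies $y$ by at most $1/r$, and happens $O(\ell/\log r)$ times.
\end{itemize}
In total $o(u)$ components are used, so neither group is exhausted.

\medskip
\noindent\underline{Phase 5}: Let $W^*$ be the value of $W$ at the start of this phase. Every vertex of $X$ has fewer than $3m$ out-neighbours in $W^*$. While $X\ne\emptyset$, add a new batch as follows.

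Fewer than $3mr$ vertices of $W^*$ have more than $|X|/r$ in-neighbours in $X$. By~\eqref{eq:pool}, at least $3Mm$ other vertices of $W^*$ lie outside $S$. Embed the whole batch among them, and apply Lemma~\ref{lem:grow} with its set $\Lambda$.

There are at most $L|X|/r$ pairs $(v,\lambda)\in X\times\Lambda$ such that $v$ cannot take $\lambda$. A vertex that remains exceptional lies in more than $L-q\ge L/2$ of these pairs. So $|X|$ is multiplied by at most $2/r$, and the phase uses $O(\ell/\log r)$ batches.

\medskip
Phases 1 and 5 use $o(u)$ components, so there are enough batches. The total number of components used is at most $\ell+o(\ell)$, as announced, and now $X=\emptyset$.

At any later moment, $|W|=n-|S|$ exceeds the total order of the unused components by exactly $q$. In particular $|W|>3m$ as long as $F_0$ is unused. So, by Theorem~\ref{thm:known}(a), we can add one by one all unused components that are not in $F_0$. After this, $A=F-F_0$ and $|W|=|F_0|+q$. Embed $F_0$ in $G\langle W\rangle$, and let $Q$ be the set of the $q$ vertices of $W$ that it misses. Then $G\langle S\cup Q\rangle$ contains $F-F_0$, and so $G$ contains $F$. \qed

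\section{Conclusion and further research}

\subsection{Towards the exact threshold}

Corollary~\ref{cor} shows that no oriented tree is worse than the out-star to first order. We did not try to optimise the error terms in Section~\ref{sec:forests}, and as it stands the proof does not reach the second-order term of Theorem~\ref{thm:stars}. We expect that term to be extremal too.

\begin{conjecture}
Let $T$ be an oriented tree of order $m$. Every tournament whose order is a multiple of $m$ and is at least $m\log m+(1+o(1))\,m\log m/\log\log m$ has a $T$-factor.
\end{conjecture}

\subsection{Beyond forests}

Corollary~\ref{cor} does not extend to all digraphs of order $m$ that are $O(m)$-unavoidable. Let $m=2^j$, and let $H$ be the digraph of order $m$ obtained by attaching a directed path to the sink of a transitive tournament of order $j$.

This digraph is $4m$-unavoidable. Indeed, the first $m$ vertices of a local median order contain a transitive tournament of order $j$. Its sink has at least $m$ out-neighbours, and R\'edei's theorem supplies the path among them.

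On the other hand, some tournament $R$ of order $\lfloor2^{(j-1)/2}\rfloor$ has no transitive subtournament of order $j$~\cite{EM}. If $R$ dominates the rest of $G$, then every copy of $H$ meets $R$ in an initial set, and hence in fewer than $j$ vertices. An $H$-factor of such a tournament $G$ therefore requires at least $m^{3/2-o(1)}$ vertices. This example has unbounded degrees, which suggests the following question.

\begin{problem}
Let $H$ be a $Cm$-unavoidable digraph of order $m$ and maximum degree at most $\Delta$. Does every tournament whose order is a large enough multiple of $m$, of size $O_{C,\Delta}(m\log m)$, have an $H$-factor?
\end{problem}

\end{document}
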